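\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathcal{F}}
\def\AP{\Phi_{\geq -1}}
\def\Dih{\langle\tau_+,\tau_-\rangle}

\begin{document}

\title{Symmetric realizations of generalized associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

F.~Chapoton, S.~Fomin and A.~Zelevinsky~\cite{cfz} proved that the cluster
complex $\Delta(\Phi)$ of a finite crystallographic root system is dual to a
simple convex polytope. A dihedral group $\Dih$ acts on this complex and
preserves the support numbers used in~\cite{cfz}. It does not act on the
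polytope, because $\tau_+$ and $\tau_-$ are only piecewise linear.

We show that every finite root system, crystallographic or not, has a
generalized associahedron in which \emph{every combinatorial automorphism is an
isometry} (Theorem~\ref{th:symmetric}). In the crystallographic case, the
dihedral symmetry is reached by tilting the facets of the polytope
of~\cite{cfz} in an explicit way, with no change in the right-hand sides of its
inequalities (Theorem~\ref{th:explicit}). The method also extends the
polytopality theorem beyond root systems: the cluster complex of \emph{every
Laurent phenomenon algebra of finite type} is dual to a simple lattice polytope
(Theorem~\ref{th:laurent} and Corollary~\ref{cor:LP}).

Many realizations of generalized associahedra have appeared since~\cite{cfz}.
They cover all finite Coxeter groups and acyclic seeds
\cite{hlt,stella,fty}, the $\mathbf{g}$-vector fans of arbitrary
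seeds~\cite{hps}, and all support functions of these fans~\cite{bm,pppp}.
Pairs of opposite rays prevent such fans from having the dihedral symmetry (see
Remark~\ref{rem:opposite}). Symmetric realizations were given in type~$A$ by
C.~Lee~\cite{lee}. They also arise, in types $A$ and~$B$, as secondary polytopes
of regular polygons~\cite{gkz} and their equivariant versions~\cite{reiner}.
In dimension three they exist by a theorem of P.~Mani~\cite{mani}, whose
analogue in dimension four is false~\cite{bek}. To our knowledge,
Theorem~\ref{th:symmetric} is new in all the remaining types: $D_n$, $E_6$,
$E_7$, $E_8$, $F_4$ and~$H_4$.

When T.~Lam and P.~Pylyavskyy introduced Laurent phenomenon algebras, they
observed that the cluster complexes of finite type appear to be polytopal
\cite[Section~1]{lp}. This has been confirmed for the algebras attached to
graphs~\cite{dao}, and recently in rank three~\cite{rank3}.
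Corollary~\ref{cor:LP} confirms it in general.

Several of our tools have precedents. Deformations of the cluster fan indexed
by positive points were studied by T.~Asaka, T.~Ishibashi and
S.~Kano~\cite{aik}. Fixed points of finite groups of cluster transformations
are found by a convexity argument in~\cite{ishibashi}, and the positive fixed
point of $\tau_+\tau_-$ is studied in~\cite{sgl}. Our degree functions are
tropical points regarded as valuations, as in~\cite{ghk}. Sums of compatibility
degrees serve as support functions in~\cite{hps}.

Section~\ref{sec:main} contains the background and the statements. In
Section~\ref{sec:layout} we derive the theorems from
Lemma~\ref{lem:existence}, Lemma~\ref{lem:cfz-admissible} and
Proposition~\ref{pr:F4H4}, to which Sections~\ref{sec:degrees},
\ref{sec:support} and~\ref{sec:rank4} are devoted.

\section{Main results}
\label{sec:main}

Let $\Phi$ be an irreducible finite root system spanning a real vector space
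$V$ of dimension~$n$, with simple roots $\Pi=\{\alpha_i:i\in I\}$. The simple
reflections are given by $s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$, where the
$a_{ij}$ need not be integers. We write $[\alpha:\alpha_i]$ for the coordinates
of $\alpha$ in the basis~$\Pi$, $w_\circ$ for the longest element, and $h$ for
the Coxeter number.

Split the Coxeter graph into two independent sets $I_+$ and~$I_-$, and put
$\AP=\Phi_{>0}\cup(-\Pi)$. For a sign~$\varepsilon$, the involution
$\tau_\varepsilon$ of $\AP$ fixes $-\alpha_i$ for $i\notin I_\varepsilon$ and
acts as $\prod_{i\in I_\varepsilon}s_i$ on the other elements.
\emph{Compatibility} is the unique symmetric $\Dih$-invariant relation on $\AP$
under which $-\alpha_i$ is compatible with $\alpha$ exactly when
$[\alpha:\alpha_i]=0$. The sets of pairwise compatible roots form the
\emph{cluster complex} $\Delta(\Phi)$, and the maximal ones are the
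\emph{clusters}. For a reducible root system, $\Delta(\Phi)$ is the join of the
complexes of the components.

We use three known facts about an irreducible~$\Phi$. For the first two, see
\cite{fz-Y}, and \cite{fr,rs} in the non-crystallographic case. The third is
\cite[Theorem~1.1]{jv}.
\begin{itemize}
\item[(R1)] $\Delta(\Phi)$ is a triangulated sphere of dimension $n-1$.
\item[(R2)] Each $\Dih$-orbit meets $-\Pi$ in one $\langle-w_\circ\rangle$-orbit.
If $w_\circ=-1$, then each $\Dih$-orbit has $(h+2)/2$ elements.
\item[(R3)] The automorphism group of $\Delta(\Phi)$ is generated by $\tau_+$,
$\tau_-$ and the symmetries of the Coxeter graph. (The latter act linearly on
the roots, once these are scaled to unit length.)
\end{itemize}

We say that a simple polytope \emph{realizes} a simplicial complex $\Delta$ if
its facets are labeled by the vertices of $\Delta$ in such a way that a set of
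facets has a common point exactly when the labels form a simplex. Its normal
fan is then isomorphic to~$\Delta$.

\begin{theorem}
\label{th:symmetric}
For every finite root system $\Phi$ of rank~$n$, the complex $\Delta(\Phi)$ is
realized by a simple polytope $P$ in Euclidean $n$-space such that every
automorphism of $\Delta(\Phi)$ is induced by an isometry of~$P$.
\end{theorem}

To state an explicit version, let $\Phi$ be irreducible and crystallographic.
As in~\cite{cfz}, we consider the $\Dih$-invariant functions $F:\AP\to\RR$ with
\begin{equation}
\label{eq:cfz}
\sum_{i\in I}a_{ij}F(-\alpha_i)>0\qquad(j\in I).
\end{equation}
Let $F_\circ$ be the one for which all these sums equal~$1$. Its values are the
coefficients of the half-sum of positive coroots, so it is positive and
invariant under the automorphisms of the Dynkin diagram.

We shall see that the equations
\begin{equation}
\label{eq:q}
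q_j^2=1+\prod_{i\neq j}q_i^{-a_{ij}}\qquad(j\in I)
\end{equation}
have a unique positive solution. It defines two \emph{linear} involutions $T_+$
and $T_-$ of~$V$:
\begin{equation}
\label{eq:T}
T_\varepsilon(\alpha_j)=
\begin{cases}
-\alpha_j-(1-q_j^{-2})\sum_{i\neq j}a_{ij}\alpha_i&\text{if $j\in I_\varepsilon$;}\\
\alpha_j&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}
\label{th:explicit}
Let $\Phi$ be irreducible and crystallographic, and let $F$ be a
$\Dih$-invariant function satisfying~\eqref{eq:cfz}.
\begin{enumerate}
\item There is a unique map $v:\AP\to V$ such that $v(-\alpha_i)=-\alpha_i$ for
all $i$ and $v(\tau_\varepsilon\alpha)=T_\varepsilon v(\alpha)$ for all $\alpha$
and~$\varepsilon$.
\item The inequalities
\begin{equation}
\label{eq:polytope}
\langle\varphi,v(\alpha)\rangle\leq F(\alpha)\qquad(\alpha\in\AP)
\end{equation}
define a simple polytope in $V^*$ that realizes $\Delta(\Phi)$. With respect to
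the Euclidean norm $\|\varphi\|^2=\sum_\alpha\langle\varphi,v(\alpha)\rangle^2$,
isometries of this polytope induce $\tau_+$, $\tau_-$, and every automorphism of
the Dynkin diagram that preserves~$F$.
\item There is a continuous family of maps $v_s:\AP\to V$, $0\leq s\leq1$, with
$v_0(\alpha)=\alpha$ and $v_1=v$, such that \eqref{eq:polytope} still realizes
$\Delta(\Phi)$ when $v$ is replaced by any~$v_s$.
\end{enumerate}
\end{theorem}

The case $s=0$ of part~(3) is the main result of~\cite{cfz} (Theorems~1.4
and~1.5 there). We do not use that result, and our proof of
Theorem~\ref{th:explicit} is the same for all types.

\begin{remark}
\label{rem:opposite}
For $n>1$, the normals have to be moved. Indeed, let $i\in I_+$. A linear map
inducing $\tau_+\tau_-$ on the fan of~\cite{cfz} would send the ray of
$-\alpha_i$ to the opposite ray. Then $(\tau_+\tau_-)^2$ would fix $-\alpha_i$,
which it does not.
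\end{remark}

\begin{example}
Number the simple roots as in Bourbaki. In type $A_n$, the solution
of~\eqref{eq:q} is $q_j=\sin\frac{(j+1)\pi}{n+3}\big/\sin\frac{\pi}{n+3}$; for
$n=2$ we get the regular pentagon. In type $D_n$, we have $q_j=j+1$ for
$j\leq n-2$ and $q_{n-1}=q_n=\sqrt n$, so the vectors $v(\alpha)$ are rational.
In type $E_8$ they are defined over $\QQ(\sqrt2)$, since $q_1,\dots,q_8$ are
\[
2+\sqrt2,\ \ 3+2\sqrt2,\ \ 5+4\sqrt2,\ \ 16+12\sqrt2,\ \ 9+6\sqrt2,\ \
5+3\sqrt2,\ \ 2+2\sqrt2,\ \ 1+\sqrt2.
\]
\end{example}

\begin{example}
Take $F=F_\circ$ in type~$D_4$. In suitable linear coordinates
$(x,y,z)\in\RR\times\RR\times\CC$, the sixteen inequalities
\eqref{eq:polytope} read
\[
|x|+\operatorname{Re}(\omega z)\leq1,\qquad
|y|-\operatorname{Re}(\omega z)\leq1,\qquad
|x|+|y|\leq\tfrac54,
\]
where $\omega$ runs over the cube roots of unity. This polytope has $50$
vertices and $48$ symmetries.
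\end{example}

We turn to the general setting. Let $S$ be a unique factorization domain with
field of fractions~$K$, and let $\FF$ be an extension field of~$K$. A
\emph{Laurent system} of rank $n\geq1$ is a finite set $X\subset\FF$ covered by a
nonempty family of $n$-element subsets, called clusters, subject to the
following conditions.
\begin{itemize}
\item[(L1)] Every cluster is algebraically independent over $K$ and generates
$\FF$ over~$K$.
\item[(L2)] For every cluster $C$ and every $x\in C$, there is $x'\notin C$ such
that $(C-\{x\})\cup\{x'\}$ is a cluster and $xx'$ is a Laurent polynomial in
$C-\{x\}$ over~$S$. Any two clusters are connected by such exchanges.
\item[(L3)] For every cluster $C$, each $z\in X-C$ is a non-invertible element
of the Laurent polynomial ring $S[C^{\pm1}]$.
\end{itemize}
The subsets of clusters form the cluster complex of the system. We call the
system \emph{positive} if $S=\ZZ$ and all the Laurent polynomials in (L3) have
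nonnegative coefficients. A \emph{symmetry} of a positive system is an
automorphism of $\FF$ that permutes the clusters.

\begin{theorem}
\label{th:laurent}
\
\begin{enumerate}
\item The cluster complex of every Laurent system is realized by a simple
lattice polytope with a unimodular normal fan.
\item The cluster complex of a positive Laurent system is realized by a simple
polytope on which all symmetries of the system act by isometries.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:LP}
The cluster complex of every Laurent phenomenon algebra of finite type is
realized by a simple lattice polytope with a unimodular normal fan.
\end{corollary}

Here cluster variables are taken up to units of the coefficient ring. There is
no assumption of positivity or genericity. By a theorem of
O.~Daisey~\cite{daisey}, the corollary applies to every Laurent phenomenon
algebra with a linear seed.

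\begin{remark}
Theorem~\ref{th:laurent}(1) has a converse. Take a lattice polytope with a
unimodular normal fan, primitive facet normals $v_k\in\ZZ^n$ and support
numbers~$F_k$. Then the monomials $t^{F_k}y^{v_k}\in\QQ(t,y_1,\dots,y_n)$ form a
Laurent system over $\ZZ[t]$, with one cluster for each vertex. Thus the theorem
characterizes the cluster complexes of Laurent systems. We do not know whether
positivity can be dropped from part~(2).
\end{remark}

\section{Proofs of the main results (general layout)}
\label{sec:layout}

\subsection{Polytopes and Laurent expansions}

An inequality is \emph{tight} at a point if it is an equality there.

\begin{lemma}
\label{lem:closure}
Let $P\subset\RR^n$ be given by finitely many linear inequalities, and let
$\mathcal C$ be a nonempty family of $n$-element sets of these inequalities.
Suppose that each $C\in\mathcal C$ is the set of all inequalities tight at some
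vertex $\varphi_C$ of~$P$, and that each $(n-1)$-element subset of $C$ lies in
another member of~$\mathcal C$. Then $P$ is a simple $n$-dimensional polytope,
and the $\varphi_C$ are all its vertices.
\end{lemma}

\begin{proof}
Near $\varphi_C$, the polyhedron $P$ is a simplicial cone of dimension~$n$. Its
edges at $\varphi_C$ correspond to the $(n-1)$-element subsets of~$C$, so each of
them ends at another vertex $\varphi_{C'}$. The vertices of a polyhedron are
connected by its bounded edges. Hence $P$ has no other vertices and no unbounded
edges, and is therefore bounded.
\end{proof}

Fix a Laurent system. For a cluster $C$ and $z\in X$, let
$E_C(z)\subset\ZZ^C$ be the set of exponent vectors in the Laurent expansion of
$z$ in~$C$. If $m\in\ZZ^C$ and $f$ is a function on $X$ with values in an
abelian group, we write
\[
m\cdot f=\sum_{x\in C}m_xf(x).
\]
A map $v$ from $X$ to a real vector space $U$ of dimension $n$ is
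\emph{adapted} if $v(X)$ spans $U$ and
\begin{equation}
\label{eq:adapted}
v(z)\in\operatorname{conv}\{m\cdot v:m\in E_C(z)\}
\quad\text{for all $C$ and $z$.}
\end{equation}
A function $F:X\to\RR$ is \emph{admissible} if
\begin{equation}
\label{eq:admissible}
F(z)>m\cdot F\quad\text{for all $C$, all $z\notin C$ and all $m\in E_C(z)$.}
\end{equation}
Condition \eqref{eq:admissible} does not involve~$v$, which is why the normals
can move while $F$ stays fixed.

\begin{lemma}
\label{lem:criterion}
If $v$ is adapted and $F$ is admissible, then
\[
P(v,F)=\{\varphi\in U^*:\langle\varphi,v(z)\rangle\leq F(z)\text{ for all }z\in X\}
\]
is a simple polytope that realizes the cluster complex.
\end{lemma}

\begin{proof}
Let $C$ be a cluster. By \eqref{eq:adapted}, the span of $v(C)$ contains
$v(X)$, so $v(C)$ is a basis. Define $\varphi_C$ by
$\langle\varphi_C,v(x)\rangle=F(x)$ for $x\in C$. For $z\notin C$, we get
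\[
\langle\varphi_C,v(z)\rangle
\leq\max_{m\in E_C(z)}\langle\varphi_C,m\cdot v\rangle
=\max_{m\in E_C(z)}m\cdot F<F(z).
\]
So $\varphi_C$ is a vertex, and the inequalities tight there are those labeled
by~$C$. By (L2), Lemma~\ref{lem:closure} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:laurent}}
\label{sec:positive}

Part (1) follows from Lemma~\ref{lem:criterion} and the next lemma, which is
proved in Section~\ref{sec:degrees}.

\begin{lemma}
\label{lem:existence}
Every Laurent system has an admissible function $F:X\to\ZZ$ and an adapted map
$v:X\to\ZZ^n\subset\RR^n$ that sends each cluster to a basis of~$\ZZ^n$.
\end{lemma}

For part (2), let $M$ be the set of ring homomorphisms $p:\ZZ[X]\to\RR$ that
are positive on~$X$. We regard each $z\in X$ as a function on~$M$. By
positivity, the functions $\log x$, for $x$ in any one cluster~$C$, identify $M$
with~$\RR^C$, and the transition maps are smooth. For $p\in M$, put
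\[
v_p(z)=(d\log z)_p\in T_p^*M.
\]
If $z=\sum_mz_m$ is the decomposition of $z$ into Laurent terms in~$C$, then
\[
v_p(z)=\sum_{m\in E_C(z)}\frac{z_m(p)}{z(p)}\;m\cdot v_p\,.
\]
This is a convex combination, so $v_p$ is adapted.

Consider $\Sigma=\sum_{z\in X}z$ in the coordinates $\xi\in\RR^C$. It is a
positive combination of the functions $e^{m\cdot\xi}$ with
$m\in\bigcup_zE_C(z)$. It is strictly convex, because these include $e^{\xi_x}$
for all $x\in C$. By Lemmas~\ref{lem:criterion} and~\ref{lem:existence}, the
vectors $v_p(z)$ are the facet normals of a polytope, so they span $T_p^*M$
positively. By \eqref{eq:adapted}, the exponents $m$ then span $\RR^C$
positively. Hence $\Sigma\to\infty$ as $\xi\to\infty$, and $\Sigma$ has a unique
point of minimum~$p_*$.

A symmetry $g$ acts on $M$ by the diffeomorphism $p\mapsto p\circ g$, which
pulls the function $z$ back to~$g(z)$. This diffeomorphism preserves $\Sigma$,
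so it fixes~$p_*$. It therefore gives a linear automorphism $L_g$ of
$T^*_{p_*}M$ with
\begin{equation}
\label{eq:Lg}
L_g\,v_{p_*}(z)=v_{p_*}(g(z))\qquad(z\in X).
\end{equation}
Let $F$ be admissible and $g$-invariant. Then the inverse transpose of $L_g$
preserves $P(v_{p_*},F)$, sends the facet $z$ to the facet $g(z)$, and preserves
the quadratic form $\sum_z\langle\varphi,v_{p_*}(z)\rangle^2$. Finally, the
symmetries form a finite group that preserves the convex set of admissible
functions. Averaging gives an admissible $F$ invariant under all of them. \qed

\subsection{Proof of Corollary~\ref{cor:LP}}

The following lemma is a convenient way to check (L3).

\begin{lemma}
\label{lem:L3}
Assume {\rm(L1)} and {\rm(L2)}, with none of the Laurent polynomials $xx'$
invertible. Assume also that $X\subset S[C^{\pm1}]$ for every cluster~$C$, and
that no two elements of $X$ differ by a factor in~$S^\times$. Then {\rm(L3)}
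holds.
\end{lemma}

\begin{proof}
Let $z\in X$ be invertible in $S[C^{\pm1}]$, so that $z=c\prod_{x\in C}x^{m_x}$
with $c\in S^\times$. If $m_x<0$, then the expansion of $z$ in the cluster
$(C-\{x\})\cup\{x'\}$ shows that the Laurent polynomial $xx'$ is invertible.
Hence all $m_x\geq0$.

Choose a cluster $D$ containing~$z$. Each $x$ with $m_x>0$ divides $z$ in
$S[D^{\pm1}]$, so it is invertible there. By the previous paragraph, $x$ is a
unit of $S$ times an ordinary monomial in~$D$, necessarily of positive degree.
Since $z$ has degree~$1$ in~$D$, we get $\sum m_x=1$. Thus $z\in C$.
\end{proof}

Given a Laurent phenomenon algebra of finite type over~$S$, let $X$ consist of
one representative of each class of cluster variables modulo~$S^\times$, and let
$\FF=K(X)$. The set $X$ is finite. Conditions (L1) and (L2) hold by the
definitions in \cite[Sections~2--3]{lp}. Each product $xx'$ is an invertible
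monomial times an irreducible polynomial that no variable divides, so it is not
invertible. The inclusion $X\subset S[C^{\pm1}]$ is the Laurent phenomenon
\cite[Theorem~5.1]{lp}. By Lemma~\ref{lem:L3} we have a Laurent system, and
Theorem~\ref{th:laurent}(1) applies. \qed

\subsection{Proof of Theorem~\ref{th:explicit}}
\label{sec:proof-explicit}

Consider the coefficient-free cluster algebra of type~$\Phi$, with bipartite
initial cluster $\{x_i:i\in I\}$ and the conventions of
\cite[Section~10]{fz4}. We need the following facts.
\begin{itemize}
\item[(A1)] The cluster variables are $x[\alpha]$, $\alpha\in\AP$, and their
clusters are those of~$\Delta(\Phi)$. We have
$x[\alpha]=N_\alpha/\prod_ix_i^{[\alpha:\alpha_i]}$, where $N_\alpha$ is a
polynomial in the $x_i$ with a nonzero constant term
\cite[Theorems~1.9 and~1.13]{fz2}. In particular, $x[-\alpha_j]=x_j$, and the
initial exchange relations are
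\begin{equation}
\label{eq:exchange}
x_j\,x[\alpha_j]=1+\prod_{i\neq j}x_i^{-a_{ij}}.
\end{equation}
\item[(A2)] Every cluster variable is a Laurent polynomial with nonnegative
integer coefficients in every cluster \cite{fz1,ghkk}.
\item[(A3)] For each sign $\varepsilon$, there is a field automorphism with
$x[\alpha]\mapsto x[\tau_\varepsilon\alpha]$ for all~$\alpha$
\cite[Corollary~3.2]{cz}; see also \cite[Theorem~10.3]{fz4}.
\end{itemize}
Each exchange polynomial is a sum of two monomials, so it is not invertible
over~$\ZZ$. By Lemma~\ref{lem:L3}, the cluster variables form a positive Laurent
system. We identify $X$ with~$\AP$. The maps $\tau_\pm$ are symmetries by (A3).
So is every automorphism $\pi$ of the Dynkin diagram. Indeed, the substitution
$x_i\mapsto x_{\pi(i)}$ preserves the initial exchange matrix up to sign, hence
permutes the clusters, and it sends $x[\alpha]$ to $x[\pi\alpha]$ by (A1).

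The next lemma is proved in Section~\ref{sec:support}.

\begin{lemma}
\label{lem:cfz-admissible}
Every $\Dih$-invariant function satisfying \eqref{eq:cfz} is admissible.
\end{lemma}

Let $p_*$ be as in Section~\ref{sec:positive}, and put $q_j=p_*(x_j)$. Since
$p_*$ is fixed by $\tau_\pm$, we also have $p_*(x[\alpha_j])=q_j$. So
\eqref{eq:exchange} shows that $q$ solves~\eqref{eq:q}.

To prove uniqueness, let $q$ and $q'$ be any positive solutions, and write
$f_i=F_\circ(-\alpha_i)$. Suppose that $r=\max_if_i^{-1}\log(q_i/q'_i)$ is
positive and is attained at~$j$. Using $(1+a)/(1+b)\leq\max(1,a/b)$ for $a,b>0$,
we get
\[
2rf_j=\log\frac{1+\prod_{i\neq j}q_i^{-a_{ij}}}{1+\prod_{i\neq j}(q'_i)^{-a_{ij}}}
\leq-r\sum_{i\neq j}a_{ij}f_i\,,
\]
contrary to~\eqref{eq:cfz}. Hence $q\leq q'$, and likewise $q'\leq q$.

Identify each cotangent space of $M$ with $V$ by $d\log x_i\mapsto-\alpha_i$.
For $0<s\leq1$, let $v_s$ be the adapted map attached to the point with
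coordinates $x_i=sq_i$. By (A1),
\[
v_s(\alpha)=\alpha-\sum_{i\in I}
\Bigl(\frac{x_i}{N_\alpha}\frac{\partial N_\alpha}{\partial x_i}\Bigr)(sq)\;\alpha_i\,.
\]
Since $N_\alpha(0)\neq0$, this family extends continuously to $s=0$, with
$v_0(\alpha)=\alpha$. Condition \eqref{eq:adapted} is closed, so $v_0$ is
adapted as well. By Lemmas~\ref{lem:criterion} and~\ref{lem:cfz-admissible},
each $P(v_s,F)$ realizes~$\Delta(\Phi)$.

Put $v=v_1$. Then $v(-\alpha_j)=-\alpha_j$, and the logarithmic differential of
\eqref{eq:exchange} at $p_*$ gives
\[
v(\alpha_j)=\alpha_j+(1-q_j^{-2})\sum_{i\neq j}a_{ij}\alpha_i\,.
\]
Comparing \eqref{eq:T} with \eqref{eq:Lg} on the basis $-\Pi$, we find that
$L_{\tau_\varepsilon}=T_\varepsilon$. So $v$ has the properties in part~(1), and
they determine it by (R2). The assertion about isometries was proved after
formula~\eqref{eq:Lg}. \qed

\subsection{Completing the proof of Theorem~\ref{th:symmetric}}

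First let $\Phi$ be irreducible. If it is crystallographic and not of type
$B_2$, $G_2$ or~$F_4$, then every symmetry of the Coxeter graph preserves the
Dynkin diagram. In view of (R3), Theorem~\ref{th:explicit} with $F=F_\circ$
gives the required polytope. In rank~$2$ we take a regular polygon. In
rank~$3$, the complex is realized by a polytope by (R1) and Steinitz's theorem.
Mani's theorem~\cite{mani} says that every $3$-polytope is combinatorially
equivalent to one whose combinatorial automorphisms are all induced by
isometries. The two remaining types are treated in Section~\ref{sec:rank4}.

\begin{proposition}
\label{pr:F4H4}
Theorem~\ref{th:symmetric} holds in types $F_4$ and~$H_4$.
\end{proposition}

For an irreducible root system, the graph of incompatible pairs is connected.
Indeed, every positive root is incompatible with some $-\alpha_i$, and a positive
root of full support is incompatible with all of them. Hence, for any $\Phi$, an
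automorphism of $\Delta(\Phi)$ permutes the complexes of the irreducible
components. It remains to take the orthogonal product of their symmetric
realizations, using congruent polytopes for isomorphic complexes. \qed

\section{Proof of Lemma~\ref{lem:existence}}
\label{sec:degrees}

Let $\Gamma$ be a totally ordered abelian group, $C$ a cluster, and
$w:C\to\Gamma$ any map. For a nonzero $f\in K[C^{\pm1}]$, let $\deg_{C,w}(f)$ be
the maximum of $m\cdot w$ over the exponent vectors $m$ of~$f$. This degree is
additive on products, so it extends to a homomorphism $\FF^\times\to\Gamma$. We
call such homomorphisms \emph{degree functions}.

\begin{lemma}
\label{lem:degree}
If $d$ is a degree function, then $d=\deg_{C,\,d|_C}$ for every cluster~$C$. In
particular,
\begin{equation}
\label{eq:degree}
d(z)=\max_{m\in E_C(z)}m\cdot d\qquad\text{for all $C$ and all $z\in X$.}
\end{equation}
\end{lemma}

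\begin{proof}
By (L2), it is enough to pass from $C$ to $C'=(C-\{x\})\cup\{x'\}$. Put
$R=xx'$. Write a nonzero $f\in K[C'^{\pm1}]$ as
\[
f=\sum_kf_k\,(x')^k=\sum_kf_kR^kx^{-k},
\]
with nonzero Laurent polynomials $f_k$ in $C\cap C'$. After multiplication by a
power of~$R$, the summands on the right become Laurent polynomials in~$C$. They
involve different powers of~$x$, so nothing cancels. Therefore
\[
d(f)=\max_k\,d(f_kR^kx^{-k})=\max_k\,\bigl(d(f_k)+k\,d(x')\bigr)
=\deg_{C',\,d|_{C'}}(f).\qedhere
\]
\end{proof}

Fix a cluster $C_0$, and order $\ZZ^n$ lexicographically. Let $v$ be the degree
function that sends $C_0$ to the standard basis. By \eqref{eq:degree}, for all
$C$ and $z$ we have $v(z)=m\cdot v$ for some $m\in E_C(z)$. Thus $v$ is adapted.
Moreover, the lattice generated by $v(C)$ contains $v(C_0)$, so $v(C)$ is a basis
of~$\ZZ^n$.

For each cluster $D$ and each $x\in D$, take the two $\ZZ$-valued degree
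functions that equal $\pm1$ at $x$ and vanish on $D-\{x\}$. Let $F_1$ be the sum
of all these functions. For $z\notin C$ and $m\in E_C(z)$, every term of
\[
F_1(z)-m\cdot F_1=\sum_d\bigl(d(z)-m\cdot d\bigr)
\]
is nonnegative by~\eqref{eq:degree}. Suppose that $E_C(z)$ contains some
$m'\neq m$, say with $m'_x\neq m_x$. Then one of the two functions attached to
$C$ and $x$ has $m'\cdot d>m\cdot d$, so the sum is positive.

It remains to handle the case $E_C(z)=\{m\}$. Here $z=c\prod_{x\in C}x^{m_x}$,
and $c$ is a nonzero non-unit of $S$ by (L3). The primes of $S$ stay prime in the
polynomial ring $S[C_0]$. Let $F_0:\FF^\times\to\ZZ$ be the sum of the
corresponding valuations, one for each prime up to units; the sum is finite on
every element. Since $F_0$ is a homomorphism,
\[
F_0(z)-m\cdot F_0=F_0(c)>0.
\]
There are finitely many triples $(C,z,m)$, so $F=kF_1+F_0$ is admissible for
all large integers~$k$. \qed

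\section{Proof of Lemma~\ref{lem:cfz-admissible}}
\label{sec:support}

We return to the setting of Section~\ref{sec:proof-explicit}. The
\emph{compatibility degree} $(\gamma\|\beta)$ of \cite[Section~3.1]{fz-Y} is
the $\Dih$-invariant function on pairs determined by
$(-\alpha_i\|\beta)=\max([\beta:\alpha_i],0)$. It is nonnegative, and it vanishes
when $\gamma$ and $\beta$ are equal or compatible. Put
$H_\gamma(\beta)=(\gamma\|\beta)$.

For each $\gamma\in\AP$, there is a degree function $d_\gamma$ with
\begin{equation}
\label{eq:H}
H_\gamma(\beta)=d_\gamma(\beta)+\delta_{\gamma,\beta}\qquad(\beta\in\AP),
\end{equation}
where $\delta$ is the Kronecker symbol. For $\gamma=-\alpha_i$, take the degree
function equal to $-1$ at $x_i$ and to $0$ at the other initial variables. By
(A1), its value at $x[\beta]$ is $[\beta:\alpha_i]$, which gives~\eqref{eq:H}.
The general case follows from (R2) and (A3), since the composition of a degree
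function with a symmetry is a degree function.

Let $C$ be a cluster, $\beta\notin C$ and $m\in E_C(\beta)$. We claim that
\begin{equation}
\label{eq:H-ineq}
H_\gamma(\beta)-m\cdot H_\gamma\geq\delta_{\gamma,\beta}\,.
\end{equation}
If $\gamma\in C$, this holds because $H_\gamma$ vanishes on $C$ and
$\gamma\neq\beta$. If $\gamma\notin C$, then $H_\gamma=d_\gamma$ on~$C$, and the
claim follows from \eqref{eq:degree} and~\eqref{eq:H}. By \eqref{eq:H-ineq},
every combination $\sum_\gamma c_\gamma H_\gamma$ with all $c_\gamma>0$ is
admissible. We show that the given function $F$ has this form.

The restriction of $F$ to $-\Pi$ and the Cartan matrix are invariant under
$-w_\circ$. By (R2), there is thus a $\Dih$-invariant function
$\gamma\mapsto c_\gamma$ with
\[
2c_{-\alpha_j}=\sum_{i\in I}a_{ij}F(-\alpha_i)\qquad(j\in I).
\]
It is positive by~\eqref{eq:cfz}. The function $F'=\sum_\gamma c_\gamma H_\gamma$
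is also $\Dih$-invariant. For all $\gamma$ and $j$, we have
\begin{equation}
\label{eq:mesh}
H_\gamma(-\alpha_j)+H_\gamma(\alpha_j)+\sum_{i\neq j}a_{ij}H_\gamma(-\alpha_i)
=\delta_{\gamma,-\alpha_j}+\delta_{\gamma,\alpha_j}\,.
\end{equation}
Indeed, if $\gamma=-\alpha_i$ for some $i\neq j$, then all the terms vanish.
Otherwise $d_\gamma(-\alpha_i)=H_\gamma(-\alpha_i)\geq0$ for all $i\neq j$.
Applying $d_\gamma$ to \eqref{eq:exchange} then gives
\[
d_\gamma(-\alpha_j)+d_\gamma(\alpha_j)=-\sum_{i\neq j}a_{ij}H_\gamma(-\alpha_i),
\]
which is~\eqref{eq:mesh}.

Multiply \eqref{eq:mesh} by $c_\gamma$ and sum over~$\gamma$. Since $\alpha_j$
and $-\alpha_j$ lie in the same orbit, the result is
$\sum_ia_{ij}F'(-\alpha_i)=2c_{-\alpha_j}$. The Cartan matrix is invertible, so
$F'=F$ on $-\Pi$, and hence everywhere. \qed

\section{Proof of Proposition~\ref{pr:F4H4}}
\label{sec:rank4}

In both types, we truncate the polar of a bi-cyclic polytope
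(cf.~\cite{smilansky}) in a symmetric way. The result is identified by the
following lemma.

\begin{lemma}
\label{lem:recognition}
Let $P\subset\RR^n$ be a nonempty bounded set given by linear inequalities
labeled by~$\AP$. Suppose that two of them are tight at a common point of $P$
only if their labels are compatible. Then $P$ is a simple polytope that
realizes~$\Delta(\Phi)$.
\end{lemma}

\begin{proof}
At least $n$ inequalities are tight at a vertex, so their labels form a
cluster~$C$. Hence $P$ is simple of dimension~$n$. For $\alpha\in C$, the edge
given by $C-\{\alpha\}$ leads to a vertex whose cluster is different and contains
$C-\{\alpha\}$. By (R1), there is only one such cluster, and every cluster can
be reached by steps of this kind.
\end{proof}

\subsection{Some compatible pairs}

Scale the roots to unit length, and let the Coxeter graph be the path
$1,2,3,4$. The edge $\{2,3\}$ has label~$4$ in type~$F_4$, and the edge $\{1,2\}$
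has label~$5$ in type~$H_4$. Put $I_+=\{2,4\}$. In both types $w_\circ=-1$, and
$h+2$ is $14$ and~$32$, respectively.

By (R2), we can label the elements of $\AP$ bijectively by the pairs $(i,t)$
with $i\in I$, $t\in\ZZ/(h+2)\ZZ$ and $t\equiv i\bmod2$, in such a way that
$-\alpha_i$ is $(i,0)$ or $(i,1)$, and
\[
\tau_-(i,t)=(i,-t),\qquad\tau_+(i,t)=(i,2-t).
\]
The Coxeter graph of type $H_4$ has no nontrivial symmetry. The one in type
$F_4$ sends $-\alpha_i$ to $-\alpha_{5-i}$ and interchanges $\tau_+$
with~$\tau_-$, so it acts by $(i,t)\mapsto(5-i,1-t)$.

\begin{lemma}
\label{lem:pairs}
The following pairs are compatible:
\begin{enumerate}
\item in both types, $(i,t)$ and $(j,t+k)$ for $i\neq j$ and $|k|\leq|i-j|$;
\item in type $F_4$, $(4,t)$ and $(1,t+7)$, and also $(i,t)$ and $(i,t\pm4)$ for
$i=1,4$;
\item in type $H_4$, $(4,t)$ and $(3,t\pm5)$, and also $(4,t)$ and $(4,t\pm k)$
for $k=4,6,10,16$.
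\end{enumerate}
\end{lemma}

\begin{proof}
Compatibility of $(i,t)$ and $(j,t')$ depends only on $i$, $j$ and
$\pm(t-t')$. The roots $(4,2),(4,4),(4,6),\dots$ are obtained from $\alpha_4$ by
iterating $s_2s_4s_1s_3$. In type~$F_4$, their coordinates in the basis $\Pi$ are
\[
[0,0,0,1],\quad[0,\sqrt2,1,0],\quad[\sqrt2,\sqrt2,1,1],\quad[0,\sqrt2,2,1].
\]
In type $H_4$, with $\kappa=(1+\sqrt5)/2$, they are
\begin{gather*}
[0,0,0,1],\quad[0,1,1,0],\quad[\kappa,\kappa,0,0],\quad[1,\kappa,\kappa,\kappa],\\
[\kappa,\kappa^2,\kappa,0],\quad[\kappa^2,\kappa^2,1,1],\quad
[\kappa,\kappa^2,\kappa^2,\kappa],\quad[\kappa^2,2\kappa,\kappa,0].
\end{gather*}
In (1), the pairs with $|k|\leq2$ are equivalent to pairs
$\{-\alpha_i,\pm\alpha_j\}$. Those with $|k|=3$ are equivalent to
$\{(1,1),(4,4)\}$, and the first coordinate of $(4,4)$ is zero. Part (2) follows
from the first coordinate of $(4,8)$, the fourth coordinate of $(4,4)$, and the
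symmetry of the graph. Part (3) follows from the third coordinate of $(4,6)$ and
the fourth coordinates of $(4,4)$, $(4,6)$, $(4,10)$ and $(4,16)$.
\end{proof}

\subsection{Two auxiliary polytopes}

Let $(N,r)$ be $(14,4)$ or $(16,6)$, and put $\theta=2\pi/N$. For
$k\in\ZZ/N\ZZ$ and $\varphi\in\CC^2=\RR^4$, set
\[
w_k=(e^{\sqrt{-1}\,k\theta},e^{\sqrt{-1}\,rk\theta}),\qquad
Z_k(\varphi)=1-\langle\varphi,w_k\rangle.
\]
Let $Q_N$ be given by the inequalities $Z_k\geq0$. Every permutation
$k\mapsto\pm k+c$ of these inequalities is induced by an isometry of~$\RR^4$.

\begin{lemma}
\label{lem:bicyclic}
The polyhedron $Q_N$ is a simple $4$-polytope. The sets of inequalities tight at
its vertices are the translates of the sets listed in Table~\ref{tab:vertices}.
\end{lemma}

\begin{table}[ht]
\[
\begin{array}{c|l|c|rr|c}
N&\text{set}&s,\ s'&A\ \ &B\ \ &\text{next largest value}\\
\hline
14&\{0,1,2,3\}&1/2,\ 3/2&1.116&-0.141&0.52\\
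&\{0,1,3,4\}&1,\ 2&1.008&-0.412&0.60\\
&\{0,3,4,7\}&1/2,\ 7/2&0.386&1.000&0.25\\
&\{0,3,7,10\}&2,\ 5&0.000&-1.110&0.25\\
\hline
16&\{0,1,2,3\}&1/2,\ 3/2&1.067&-0.122&0.48\\
&\{0,2,3,5\}&1/2,\ 5/2&0.780&0.613&0.13\\
&\{0,3,5,8\}&1,\ 4&0.317&-1.000&0.41\\
&\{0,3,8,11\}&5/2,\ 11/2&0.000&1.082&0.41
\end{array}
\]
\caption{The vertices of $Q_N$ (the last three columns are rounded)}
\label{tab:vertices}
\end{table}

\begin{proof}
Each set in the table has the form $\{c\pm s,c\pm s'\}$. For any $A$ and $B$,
there is $\varphi$ with
\[
\langle\varphi,w_k\rangle=A\cos((k-c)\theta)+B\cos(r(k-c)\theta)\quad\text{for all $k$.}
\]
Determine $A$ and $B$ by requiring the value $1$ at $k=c+s$ and $k=c+s'$. The
table shows $A$, $B$, and the largest value taken outside the set, which is less
than~$1$. So each listed set, and each translate of it, is exactly the set of
tight inequalities at a point of~$Q_N$.

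Call $\{k,k+a,k+a+b\}$ a triple of shape $(a,b)$. The triples contained in the
four listed sets have the following shapes, together with their reversals:
\[
\begin{array}{lllll}
N=14:&(1,1),(1,2);&(1,2),(1,3);&(1,3),(3,4);&(3,4);\\
N=16:&(1,1),(1,2);&(1,2),(2,3);&(2,3),(3,5);&(3,5).
\end{array}
\]
A triple of shape $(1,1)$ lies in two translates of $\{0,1,2,3\}$, and every
other shape occurs in two different listed sets. Hence every triple in one of our
sets lies in a second one.

The four vectors $w_k$ of any of our sets are linearly independent. Otherwise,
lying on a hyperplane $\langle\varphi,\cdot\rangle=1$, they would be coplanar.
No three are collinear, since they lie on a sphere. So tightness of three
inequalities would force tightness of the fourth, contrary to the previous
paragraph. Our points are therefore vertices, and Lemma~\ref{lem:closure}
applies.
\end{proof}

\subsection{Type $F_4$}

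For a small $\eta>0$, define $P$ by the inequalities
\[
Z_t\geq0,\qquad Z_{t-1}+Z_{t+1}\geq\eta\qquad(t\in\ZZ/14\ZZ).
\]
Label the first by $(1,t)$ or $(4,t)$, and the second by $(3,t)$ or $(2,t)$,
according as $t$ is odd or even. The set $P$ is nonempty and bounded. The
isometries corresponding to $t\mapsto-t$, $t\mapsto2-t$ and $t\mapsto1-t$
preserve $P$, and they act on the labels as the generators in (R3).

By compactness, for small $\eta$ two inequalities can be tight at a common point
of $P$ only if the same is true for $\eta=0$. When $\eta=0$, we have $P=Q_{14}$,
and tightness of the second inequality means that $Z_{t-1}=Z_{t+1}=0$.
Lemma~\ref{lem:bicyclic} leaves the following possibilities for two
inequalities, with indices $t$ and~$t'$, that are tight together.
\begin{itemize}
\item Both are of the first kind, and $\pm(t-t')\in\{1,3,4,7\}$. (The difference
$2$ is excluded by $\eta>0$.)
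\item One is of each kind, and $\pm(t-t')\in\{0,1,2\}$.
\item Both are of the second kind, and $t-t'=\pm1$.
\end{itemize}
In each case the labels are compatible by Lemma~\ref{lem:pairs}. By
Lemma~\ref{lem:recognition}, $P$ realizes~$\Delta(\Phi)$.

\subsection{Type $H_4$}

For even $t\in\ZZ/32\ZZ$, put $X_t=Z_{t/2}$. For odd~$t$, let $g_t$ be the
vertex of $Q_{16}$ at which $X_{t\pm1}$ and $X_{t\pm3}$ vanish. Two such vertices
$g_t$ and $g_{t'}$ are adjacent exactly when $t'=t\pm2$.

Let $\ell_t$ be the affine function equal to $0$ at $g_t$ and to $1$ at the four
neighbors of~$g_t$. The part of $Q_{16}$ where $\ell_t\leq1$ is the simplex
spanned by these five vertices. In particular, $\ell_t\geq1$ at every vertex
other than~$g_t$. Put $Y_t=\ell_t-\frac23$, and let $Q'\subset Q_{16}$ be cut
out by all the inequalities $Y_t\geq0$. At any point of~$Q'$, the following hold.
\begin{itemize}
\item[(a)] If $X_t=X_{t'}=0$ and $t'\neq t$, then $\pm(t-t')\in\{2,4,6,10,16\}$.
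\item[(b)] If $X_{t-1}=X_{t+1}=X_{t'}=0$, then $\pm(t-t')\in\{1,5\}$.
\item[(c)] If $Y_t=X_{t'}=0$, then $\pm(t-t')\in\{1,3\}$.
\item[(d)] If $Y_t=Y_{t'}=0$ and $t'\neq t$, then $t-t'=\pm2$.
\end{itemize}
Indeed, (a) is read off from Table~\ref{tab:vertices}. So is (b), apart from the
possibility $t'=t\pm3$. That possibility puts the point on an edge
$[g_u,g_{u+2}]$. This edge misses~$Q'$, because $\ell_u+\ell_{u+2}=1$ on it.
Next, a point with $Y_t=0$ is a convex combination of $g_t$ and its neighbors in
which $g_t$ has weight~$\frac13$. If $X_{t'}$ vanishes there, then it vanishes
at~$g_t$, which gives (c). If $\ell_{t'}<1$ there, then $g_{t'}$ is one of these
five vertices, which gives (d).

For a small $\eta>0$, define $P$ by the following labeled inequalities:
\[
\begin{array}{llll}
(1,t):&Y_t\geq0,&\qquad(2,t):&Y_{t-1}+Y_{t+1}\geq\eta,\\[.03in]
(4,t):&X_t\geq0,&\qquad(3,t):&X_{t-1}+X_{t+1}\geq\eta.
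\end{array}
\]
The set $P$ is bounded. It is nonempty, because all the $X_t$ and $Y_t$ are
positive at the interior points of $Q_{16}$ near any vertex that is not one of
the~$g_t$. The isometries corresponding to $t\mapsto-t$ and $t\mapsto2-t$
preserve~$P$, and they act on the labels as $\tau_-$ and~$\tau_+$.

As in type $F_4$, we compare $P$ with its limit $Q'$ at $\eta=0$. Suppose that
two distinct inequalities $(i,t)$ and $(j,t')$ are tight at a common point
of~$P$.
\begin{itemize}
\item If $i=j=4$, then $\pm(t-t')\in\{4,6,10,16\}$, by (a) and $\eta>0$.
\item If $\{i,j\}=\{3,4\}$, then $\pm(t-t')\in\{1,5\}$ by (b). The case $i=j=3$
is excluded by (b).
\item If $i\leq2<j$, then (c) applies to each $Y$ and each $X$ that occur in the
two inequalities. It gives $t'=t+k$ with $|k|\leq j-i$.
\item If $i,j\leq2$, then (d) and $\eta>0$ force $i\neq j$ and $t-t'=\pm1$.
\end{itemize}
All these pairs are compatible by Lemma~\ref{lem:pairs}, so $P$ realizes
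$\Delta(\Phi)$ by Lemma~\ref{lem:recognition}. In view of (R3), this proves
Proposition~\ref{pr:F4H4}, and with it Theorem~\ref{th:symmetric}. \qed

\end{document}
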